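\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sq}[1]{\langle #1\rangle}

\title{Equations of hyperelliptic Shimura curves\\ by interpolation at Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

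\begin{document}
\maketitle

\begin{abstract}
We give a short proof, checkable by hand, of the ten equations of Shimura curves and Atkin--Lehner quotients conjectured by Kurihara and established by Molina. Each curve is governed by three binary forms of degree at most four. We bound their values at Heegner points of class number one by observing that a commutator of endomorphisms acts as zero on the tangent space, and we recover the forms by interpolation.
\end{abstract}

\section{Introduction}

Let $D=pq$ be a product of two primes $p<q$, let $X=X_0^D/\Q$ be the Shimura curve of discriminant $D$, and let $W=\{1,\omega_p,\omega_q,\omega_D\}$ be its Atkin--Lehner group.

Since $X$ has no cusps, its equations cannot be read off from Fourier expansions. The first ones, in genus $0$ and $1$, were deduced by Ihara, Kurihara \cite{Kur79} and Jordan \cite{Jor} from the arithmetic of Heegner points and the reduction of the curve. Further examples are due to Elkies \cite{Elk} and to Gonz\'alez and Rotger \cite{GR04,GR06}. Kurihara \cite{Kur94} conjectured many more. The main result of Molina \cite{Mol} is a list of ten of them: those of $X_0^{39}$, of $X_0^{55}$, and of eight quotients of genus two. His proof computes the singular specialization of Heegner points by means of Ribet's bimodules, applies the Gross--Zagier formula for endomorphism rings over Artinian rings, and then constructs ring class fields and solves index form equations with \emph{MAGMA}.

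Later Gonz\'alez and Molina \cite{GM} treated all the curves $X_0^D$ of genus three. Guo and Yang \cite{GY} treated all hyperelliptic Shimura curves, by a method that applies whenever $X/W$ has genus zero and has been implemented by Assaf and Hashimoto \cite{AH}. It constructs Borcherds forms by integer programming and evaluates them by Schofer's formula.

In this note we prove Molina's whole list without any of these tools and without a computer. Throughout,
\[
D\in\{35,39,51,55,57,65,69,85\}.
\]
In these cases $X/W$ is a projective line, and
\begin{equation}\label{field}
\Q(X)=\Q\bigl(t,\sqrt{AB},\sqrt{-AC}\bigr),
\end{equation}
where $A$, $B$, $C$ have degree at most four and vanish below the fixed points of $\omega_p$, $\omega_q$, $\omega_D$. We determine $A,B,C$, and hence $X$ and all its Atkin--Lehner quotients. The roots of these polynomials are hard to handle, so we study their values at Heegner points of class number one. If a prime divides such a value, the point acquires a new endomorphism modulo that prime. Its commutator with the complex multiplication has small norm and kills the tangent space. This leaves very few possible values, and interpolation finishes the proof. The interpolation is done case by case; we do not claim a general algorithm.

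Several ideas are borrowed. Molina interprets one such value, the leading coefficient, as an intersection index, and our equation \eqref{norm} is a form of his norm equation. He also relates thicknesses of singular points to differences of roots, as we do in \S\ref{bad}. Recovering $X$ from Heegner points on $X/W$ is the strategy of \cite{GY}. Lemma \ref{comm} is the classical argument of Gross and Zagier \cite{GZ}; see also Kaneko \cite{Kan}. The tangent space bound is a weak substitute for Gross's theorem on canonical liftings \cite{Gro}. Exact formulas of Gross--Zagier type on Shimura curves are known \cite{KR,Phi,Daas}, but we shall not need them.

In \S\ref{covers} we collect two remarks on smooth curves, and in \S\ref{forms} we define $A,B,C$. Their roots are located at the primes dividing $D$ in \S\ref{bad}, and their values are bounded in \S\ref{heegner}. We interpolate in \S\ref{hyp} and \S\ref{rest}. The equations are listed in \S\ref{results}.

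\section{Smooth double covers}\label{covers}

Let $\ell$ be a prime and $\nu=\nu_\ell$ the valuation with $\nu(\ell)=1$. Let $P\neq P'$ be sections of a smooth curve over a complete discrete valuation ring $V\supseteq\Z_\ell$. Their \emph{intersection index} $(P,P')$ is the valuation of the smallest ideal modulo which they agree.

Suppose that a finite group $G$ acts faithfully on the $V$-algebra $V[[z]]$, and put $t=\prod_{g\in G}g(z)$. By Weierstrass preparation, $V[[z]]^G=V[[t]]$, and $t-t(P')$ is a unit times $\prod_g(z-z(gP'))$. Thus the quotient of a smooth curve by $G$ is smooth, and the quotient map $\pi$ satisfies the projection formula
\begin{equation}\label{proj}
(\pi P,\pi P')=\sum_{g\in G}(P,gP').
\end{equation}

We evaluate binary forms $F(u,v)$ at primitive vectors, and we write them as polynomials in $t=u/v$. Thus $F(\infty)=F(1,0)$, and $F(n)=F(n,1)$ for $n\in\Z$.

\begin{lemma}\label{double}
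Let $Y\to\PP^1_{\Z_\ell}$ be a double cover with involution $\iota$, such that $Y$ is smooth and the map is separable on the special fiber. Let $y^2=F$ be its generic fiber, with $F$ a primitive squarefree form of even degree $n$. Then $Y$ has an equation $y^2+hy=f$ with $h^2+4f=F$. Moreover
\[
\nu(\disc F)=\nu(4^n)\qquad\text{and}\qquad \nu(F(P))=2\,(P,\iota P).
\]
\end{lemma}

\begin{proof}
The cover is finite and flat, so it has an equation $y^2+hy=f$. The form $h^2+4f$ is $F$ times the square of a constant, and it is primitive by separability. Rescaling $y$ by a unit makes it equal to $F$. The formula for $\disc F$ is the usual criterion for smoothness \cite{Liu}. Finally, the $y$-coordinates of $P$ and $\iota P$ differ by $\sqrt{F(P)}$.
\end{proof}

\section{Shimura curves as covers of the line}\label{forms}

Let $\cO$ be a maximal order in the quaternion algebra of discriminant $D$. The curve $X$ classifies abelian surfaces $\cA$ with an action of $\cO$. All homomorphisms of such surfaces are understood to commute with $\cO$. For $m\mid D$, the involution $\omega_m$ sends $\cA$ to $\cA/\cA[\mathfrak m]$, where $\mathfrak m\subset\cO$ is the two-sided ideal of norm $m$. Norms and traces of quaternions are always reduced.

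Let $R$ be the order of discriminant $-d$ in $K=\Q(\sqrt{-d})$, with conductor prime to $D$. Let $\CM(-d)$ be the set of points of $X$ with endomorphism ring $R$. Besides the Cerednik--Drinfeld theorem, recalled in \S\ref{bad}, we use the following standard facts.

\begin{itemize}
\item[(S1)] $X(\R)=\emptyset$ \cite{Sh75}.

\item[(S2)] $\CM(-d)$ has $h(-d)\prod_{r\mid D}\bigl(1-(\frac{-d}{r})\bigr)$ elements and is stable under $W$ and under Galois. The fixed points of $\omega_m$ are $\CM(-4m)$, together with $\CM(-m)$ if $m\equiv3\pmod 4$. If $h(-d)=1$ and $p,q$ are inert in $K$, then $\CM(-d)$ is a $W$-orbit of four $K$-rational points, on which complex conjugation acts as $\omega_D$. See \cite{Sh67}, \cite{Ogg} and \cite[\S5]{GR06}.

\item[(S3)] The coarse moduli scheme $\cX$ is smooth and proper over $\Z[1/D]$. Let $\ell\nmid D$ and let $\breve\Z_\ell$ be the ring of Witt vectors of $\overline\F_\ell$. A surface over $\overline\F_\ell$ with endomorphism ring $\Lambda$ has universal deformation ring $\breve\Z_\ell[[z]]$. The group $\Lambda^\times/\pm1$ acts faithfully on this ring, and the invariants form the completed local ring of $\cX$. See \cite{BC,Buz}.

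\item[(S4)] A surface with endomorphism ring $R$ is isogenous to the square of a CM elliptic curve, so it has potentially good reduction. The endomorphism ring $\Lambda$ of its reduction at $\ell\nmid D$ is an order in $K$ if $\ell$ splits in $K$, and an order in the definite quaternion algebra of discriminant $D\ell$ otherwise. The index of $R$ in $\Lambda\cap K$ is a power of $\ell$.
\end{itemize}

Put $X^*=X/W$. Table 1 gives the genus of $X$ and the number of points of $X^*$ below the fixed points of each involution, computed from (S2). A sum indicates the Galois-stable decomposition into $\CM(-m)$ and $\CM(-4m)$.
\[
\begin{array}{c|cccccccc}
D&35&39&51&55&57&65&69&85\\ \hline
g&3&3&3&3&3&5&3&5\\
\omega_p&0&0&1+1&2&0&2&1+1&2\\
\omega_q&1+1&2&0&0&1+3&2&0&4\\
\omega_D&1+3&2+2&1+3&2+2&2&4&4&2
\end{array}
\]
\centerline{\bf Table 1}
\medskip

By the Hurwitz formula $X^*$ has genus zero. It has rational points by (S2); some are listed in Table 3.

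We choose a smooth model of $X^*$ at every prime. At $\ell\nmid D$ it is $\cX/W$. At $r\mid D$, the Cerednik--Drinfeld model of $X$ and its quotient by $W$ have reduced special fibers, and the components of the latter are rational curves over $\F_r$ \cite[\S3]{Kur79}. We contract all these components except one, which is specified in \S\ref{bad}. The local models glue to $\PP^1_\Z$, so we obtain coordinates $(u,v)$ on $X^*$, unique up to $\mathrm{GL}_2(\Z)$. Let $F_m\in\Z[u,v]$ be the primitive form with simple zeros below the fixed points of $\omega_m$. Put
\[
A=F_p,\qquad B=F_q,\qquad C=-F_D.
\]

\begin{proposition}\label{basic}
The signs of the $F_m$ can be chosen so that $X/\sq{\omega_m}$ is given by $y^2=F_{m'}F_{m''}$ whenever $\{m,m',m''\}=\{p,q,D\}$. A common change of sign remains allowed. Then \eqref{field} holds, and:
\begin{itemize}
\item[(a)] Each $F\in\{AB,-AC,-BC\}$ is a square modulo $4$, and the part of $\disc F$ prime to $D$ is $\pm4^{\deg F}$.
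\item[(b)] For $\ell\nmid D$ we have $\nu_\ell(F_m(P))=2\,(P,\omega_mP)$.
\item[(c)] At a real point of $X^*$ where $AB>0$, we also have $AC>0$.
\end{itemize}
\end{proposition}

\begin{proof}
By its ramification, $X/\sq{\omega_m}$ is given by $y^2=c_mF_{m'}F_{m''}$, where the $c_m$ are squarefree integers whose product is a square. A prime dividing $c_m$ would give a multiple component in the special fiber of the model of $X$. So $c_m=\pm1$, and we replace $F_m$ by $c_mF_m$.

Since $g\geq2$, the group $W$ acts faithfully on the fiber of $\cX$ at $\ell\nmid D$. Hence Lemma \ref{double} applies to $\cX/\sq{\omega_m}$. It gives (a). Combined with \eqref{proj}, it also gives
\[
\nu_\ell(F_{m'}(P)F_{m''}(P))=2(P,\omega_{m'}P)+2(P,\omega_{m''}P),
\]
and these three equations imply (b). Part (c) follows from (S1), since the zeros of $C$ are simple.
\end{proof}

\section{Specialization at the primes dividing $D$}\label{bad}

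Write $D=rs$ with $r\in\{p,q\}$. Let $S$ be a maximal order in the definite quaternion algebra of discriminant $s$, and let $\Gamma$ be the image of $S[1/D]^\times$ in $\mathrm{PGL}_2(\Q_r)$. The norm modulo squares defines a surjection $\Gamma\to W$. Let $\Omega$ be the $r$-adic upper half plane, viewed as a Berkovich space. It contains the Bruhat--Tits tree $\Delta$. Over $\C_r$, the complement of $\Delta$ is a disjoint union of open discs, each lying \emph{over} a point of $\Delta$.

The Cerednik--Drinfeld theorem \cite{BC} says that $X^*=\Gamma\backslash\Omega$ over $\Q_r$. Over the unramified quadratic extension, it identifies $X$ $W$-equivariantly with the quotient of $\Omega$ by $\ker(\Gamma\to W)$. Heegner points with ring $R$ correspond to the fixed points of optimal embeddings $R[1/r]\hookrightarrow S[1/r]$; see \cite[\S5]{BD}.

Thus $T=\Gamma\backslash\Delta$ is a finite tree in the Berkovich line $X^*$. An edge of $\Delta$ is the skeleton of an annulus of modulus $1$. If its pointwise stabilizer has order $e$, the quotient annulus has modulus $e$. So the edge gives an edge of $T$ of length $e$, unless $\Gamma$ inverts it. In that case it is folded into a segment of length $e/2$, which we call a \emph{leg}. The free end of a leg is its \emph{tip}, and is not counted as a vertex. A leg is \emph{mixed} if the stabilizer of the edge contains an element above $\omega_s$.

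The component retained in \S\ref{forms} corresponds to a vertex of $T$, the \emph{base}. For primitive vectors $x,x'$ over $\C_r$ we have
\begin{equation}\label{overlap}
\nu_r(\det(x,x'))=\text{length of the common part of the paths from the base to $x$ and to $x'$}.
\end{equation}
By Gauss's lemma, $\nu_r(F_m(x))$ is the sum of these lengths over the roots $x'$ of $F_m$.

\begin{lemma}\label{roots}
\begin{itemize}
\item[(a)] Each disc of $X^*\setminus T$ contains at most one root of $ABC$.
\item[(b)] The roots of $F_rF_D$ lie over the tips, two over each. Over a mixed tip, one is a root of $F_r$ and the other is a root of $F_D$.
\item[(c)] If $F_s$ is not constant, its roots lie over the vertices, two over each.
\end{itemize}
\end{lemma}

\begin{proof}
The preimage in $X$ of a disc as in (a) is a union of open discs permuted transitively by $W$. As $r$ is odd, the stabilizer of one of them acts on it by rotations in a suitable coordinate. This proves (a).

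The roots of $F_m$ are the images of the fixed points in $\Omega$ of the elements of finite order above $\omega_m$. If $r\mid m$, such an element inverts an edge, and its two fixed points lie over the midpoint. If $m=s$, it generates $\Q(\sqrt{-s})$. When $F_s$ is not constant, $r$ is inert in this field by (S2), so the element fixes a single vertex and two points over it.

Let $G$ be the stabilizer of such a midpoint or vertex, and suppose that its image $\overline G$ in $W$ contains $\omega_m$. There are $2|G|/|\overline G|$ pairs consisting of an element of $G$ above $\omega_m$ and one of its fixed points. The stabilizer of such a point maps onto $\sq{\omega_m}$, since point stabilizers on $X$ are cyclic. So each $G$-orbit of points accounts for $|G|/2$ pairs, and there are $4/|\overline G|$ orbits. Finally, $\overline G=W$ at a mixed tip, $|\overline G|=2$ at any other tip, and $\overline G=\sq{\omega_s}$ at every vertex, by the description that follows.
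\end{proof}

The vertices of $T$ are the conjugacy classes of maximal orders of discriminant $s$. By Deuring's theory they correspond to the supersingular invariants $j$ in characteristic $s$, all of which lie in $\F_s$ since $s\leq23$. The stabilizer of a vertex is generated by the units of its order and a square root of $-s$. For $s>3$ it is dihedral of order $6$ if $j=0$, of order $4$ if $j=1728$, and of order $2$ otherwise. For $s=3$ it is dihedral of order $12$. A nontrivial element of the stabilizer generates $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ or $\Q(\sqrt{-s})$. It fixes two, one or none of the $r+1$ edges at the vertex, according as $r$ splits, ramifies or is inert in that field.

This determines the orbits of edges at each vertex. Table 2 has one entry for each orbit, namely the order $e$ of the stabilizer of an edge. The entry is starred if that stabilizer contains an element above $\omega_s$.
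\[
\begin{array}{cc|lll}
D&r&\text{base}&\text{second vertex}&\text{third vertex}\\ \hline
35&7&2^*,\ 2^*,\ 3\\
39&13&2,\ 2^*,\ 6^*\\
57&19&1,\ 2^*,\ 6^*\\
51&3&j=8:\ 1,\ 2^*,\ \underline{2^*}&j=0:\ \underline{2^*},\ 6^*\\
55&5&j=1728:\ 2,\ 2^*,\ \underline{2^*}&j=0:\ \underline{2^*},\ 2^*\\
57&3&j=7:\ 1,\ \underline1&j=1728:\ \underline1\\
69&3&j=19:\ 1,\ 2^*,\ \underline{2^*}&j=1728:\ \underline{2^*},\ \underline{2^*}&j=0:\ \underline{2^*},\ 6^*\\
85&5&j=8:\ 1,\ 1,\ \underline1&j=0:\ \underline1
\end{array}
\]
\centerline{\bf Table 2}
\medskip

The underlined entries join consecutive vertices, and all the others are legs. This is forced, because $T$ is a tree and an edge has the same entry at both ends. The only ambiguity is the order of the vertices for $D=69$. It is settled by the $3$-isogeny from $j=0$ to $j=-3\cdot160^3\equiv1728\pmod{23}$. For the eight pairs $(D,r)$ not in the table we have $s\in\{3,5,7,13\}$, and we only need to know that $T$ has a single vertex.

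\section{Specialization of Heegner points with class number 1}\label{heegner}

\begin{definition}
Suppose that $h(-d)=1$, that $p$ and $q$ are inert in $K$, and that $d<2D$. The image $P_d\in X^*(\Q)$ of $\CM(-d)$ is called a \emph{test point}.
\end{definition}

By (S2), the points of $X/\sq{\omega_D}$ above $P=P_d$ are rational, while those of the other two quotients generate $K$. Hence
\begin{equation}\label{squares}
A(P)B(P)\quad\text{and}\quad d\,A(P)C(P)\quad\text{are nonzero squares.}
\end{equation}
In particular $A(P)$, $B(P)$ and $C(P)$ have the same sign.

At $r\mid D$, the point $P_d$ lies over a vertex whose order contains $R$ optimally. By Deuring's theory this is the vertex $j(-d)\bmod s$. For $d=3,4,7,12,16,27,28$ we have
\[
j(-d)=0,\quad 12^3,\quad -15^3,\quad 2\cdot30^3,\quad 66^3,\quad -3\cdot160^3,\quad 255^3.
\]
Consequently the test points of Table 3 below lie over the base, with the following exceptions, which lie over the second vertex at $r=p$:
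\begin{equation}\label{far}
(D,d)=(51,28),\ (55,3),\ (57,4),\ (57,28),\ (69,4),\ (85,3),\ (85,28).
\end{equation}

The parts of the paths in \eqref{overlap} that lie inside $T$, for $r=p$ and $r=q$, contribute a factor to $\det(P_d,P_e)$ and to $F_m(P_d)$. We call it the \emph{tree factor}. It can be read from Lemma \ref{roots} and Table 2, and it is $1$ except at the points \eqref{far}. We now bound the remaining factor.

\begin{lemma}\label{comm}
Let $a,b$ be non-commuting quaternions with discriminants $-d,-e$, and let $\ell$ be a prime. Assume one of the following:
\begin{itemize}
\item[(i)] $\ell\nmid D$, and $a,b$ belong to a ring $\Lambda$ as in {\rm(S4)};
\item[(ii)] $\ell=r\mid D$, and $a,b$ belong to the order of a vertex of $\Delta$ and have fixed points in the same disc over that vertex.
\end{itemize}
Put $\gamma=ab-ba$ and $x=2\Tr(ab)-\Tr(a)\Tr(b)$. Then $-\gamma^2=(de-x^2)/4$ is a positive multiple of $D\ell$.
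\end{lemma}

\begin{proof}
We have $2\gamma=(a-\bar a)(b-\bar b)-x$, so $\gamma$ has trace zero and norm $(de-x^2)/4$. The norm is positive because the algebra is definite. At a ramified prime, the residue ring of the maximal order is a field, so every commutator lies in the maximal ideal. Hence the discriminant of the algebra divides the norm of $\gamma$. This settles (i). In case (ii), the disc is a point of $\PP^1(\overline\F_r)\setminus\PP^1(\F_r)$. This point and its conjugate are eigenlines of both $a$ and $b$ modulo $r$. So $\gamma\equiv0\pmod r$, and $sr^2$ divides its norm.
\end{proof}

\begin{corollary}\label{disjoint}
Let $P_d,P_e$ be test points with different fields. If $de-x^2=4Dk$ has no solution in integers with $k\geq2$, then $|\det(P_d,P_e)|$ equals its tree factor.
\end{corollary}

\begin{proof}
Suppose that $\ell$ divides the remaining factor. Then suitable lifts of the two points have the same reduction if $\ell\nmid D$, and lie in the same disc of $\Omega\setminus\Delta$ if $\ell\mid D$. Apply the lemma to generators of their orders.
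\end{proof}

\begin{theorem}\label{values}
Let $P=P_d$ be a test point, let $w=|R^\times|/2$, and let $m\in\{p,q,D\}$. Let $\ell$ be a prime dividing the quotient of $F_m(P)$ by its tree factor.
\begin{itemize}
\item[(a)] The prime $\ell$ does not split in $K$, and there are integers $y\geq0$ and $n>0$ with
\begin{equation}\label{norm}
d=my^2+\frac Dm\,n,\qquad \ell\mid n.
\end{equation}
\item[(b)] If $\ell$ divides neither $D$ nor the conductor of $R$, then some such pair satisfies
\[
\nu_\ell(F_m(P))\leq\begin{cases}2w\,\nu_\ell(n)&\text{if }y>0,\\ w\,\nu_\ell(n)&\text{if }y=0.\end{cases}
\]
\end{itemize}
Moreover, if $R$ is maximal then $d^{\,w}$ divides $C(P)$.
\end{theorem}

\begin{proof}
Write $R=\Z[a]$, and write $P$ also for a point of $\CM(-d)$.

(a) It is enough to find $\mu$ with $\mu^2=-m$ such that Lemma \ref{comm} applies to $a$ and $\mu$. Indeed, we then have $dm-\Tr(a\mu)^2=Dn$ with $\ell\mid n$. As $m$ is squarefree, $\Tr(a\mu)=\pm my$, and \eqref{norm} follows.

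If $\ell=r$ divides $D$, then $P$ shares a disc of $X^*\setminus T$ with a root of $F_m$. By Lemma \ref{roots} and its proof, $m=s$, and the root lifts to a fixed point of a square root $\mu$ of $-s$ in the order of the vertex. Since $s$ is inert in $K$, we are in case (ii).

Let $\ell\nmid D$. Represent $P$ and $\omega_mP$ by surfaces $\cA,\cA'$ with good reduction over the integers $V$ of a finite extension of $\breve\Z_\ell[1/\ell]$. Let $\phi:\cA\to\cA'$ be the natural isogeny, of degree $m^2$. For an isomorphism $\psi$ from the reduction of $\cA'$ to that of $\cA$, let $I_\psi\subset V$ be the smallest ideal modulo which $\psi$ lifts. Proposition \ref{basic}(b), (S3) and \eqref{proj} give
\begin{equation}\label{sum}
\nu_\ell(F_m(P))=2\sum_{\pm\psi}\nu_\ell(I_\psi).
\end{equation}
By hypothesis the sum is not empty, so it has $|\Lambda^\times|/2$ terms. Choose $\psi$ giving the largest one, and put $\mu=\psi\phi\in\Lambda$. Its norm is $m$, which is not a norm from $K$. So $\mu\notin K$, and by (S4) the prime $\ell$ does not split in $K$.

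All units of $\Lambda$ lie in $K$. Otherwise Lemma \ref{comm}, with $e\leq4$, would give $d\geq D\ell\geq2D$. Next, $m$ divides $\Tr\mu$, because the algebra ramifies at the primes dividing $m$. Since $(\Tr\mu)^2<4m$, either $\Tr\mu=0$, or $m=3$ and $\Tr\mu=\pm3$. In the second case $\mu\mp1$ would be a unit outside $K$. So $\mu^2=-m$, and we are in case (i).

(b) The generic fiber of $\mathrm{Lie}\,\cA$ is an absolutely irreducible representation of $\cO\otimes\Q$. So $a$ acts on the free $V$-module $\mathrm{Lie}\,\cA$ as a scalar. Modulo $I_\psi$ the endomorphism $\mu$ acts as well, and therefore $\gamma=a\mu-\mu a$ acts as zero. Since $\gamma^2=-Dn$, we get $n\in I_\psi$. If $y=0$, then $m=D$, $n=d$ and $\gamma=\mu(\bar a-a)$. As $\mu$ acts invertibly, we even get $\sqrt{-d}\in I_\psi$. Finally $\Lambda\cap K=R$ by (S4), so $\Lambda^\times=R^\times$ and \eqref{sum} has $w$ terms.

For the last assertion, let $R$ be maximal and $\ell\mid d$. As above, $\Lambda^\times=R^\times$. This group fixes the point $z_0$ of the deformation disc defined by $\cA$. So $z_0$ is the only point above $P$, and therefore $z_0\in\breve\Z_\ell[a]$. Its conjugate over $\breve\Z_\ell$ lies above $\omega_DP$ by (S2), and is congruent to $z_0$ modulo $a-\bar a=\pm\sqrt{-d}$. Hence each of the $w$ terms of \eqref{sum}, for $m=D$, is at least $\nu_\ell(d)/2$.
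\end{proof}

The only solution of $d=my^2+(D/m)n$ with $y=0$ is $m=D$, $n=d$. Table 3 lists all solutions with $y,n>0$ for which $F_m$ is not constant. The values in the table then follow from Theorem \ref{values} and \eqref{squares}. Tree factors are in bold, $[N]$ stands for a square dividing $N$, and $\bullet$ stands for an unknown exponent $\geq0$.
\[
\begin{array}{c|l|l}
D&d:\ (|A(P_d)|,\,|B(P_d)|,\,|C(P_d)|)&d=m\cdot y^2+\frac Dm\cdot n\\ \hline
35&8:(1,1,8)\quad 43:(1,[9],43\,[64])&43=7\cdot2^2+5\cdot3=35+8\\[3pt]
39&7:(1,1,7)\quad 19:(1,[4],19)&19=13+3\cdot2\\
&28:(1,[25],7)&28=13+3\cdot5\\[3pt]
51&7:(1,1,7)\quad 28:(\mathbf 9,1,\mathbf 9\cdot7)\\[3pt]
55&3:(\mathbf{25},1,\mathbf{25}\cdot27)\quad 12:(1,1,3\cdot4^\bullet)\\
&27:([4],1,3\cdot9^\bullet)&27=5+11\cdot2\\[3pt]
57&4:(1,\mathbf 9,16)\quad 7:(1,1,7)\\
&16:(1,1,4^\bullet)\quad 28:(1,\mathbf 9\cdot9^\bullet,7)&28=19+3\cdot3\\[3pt]
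65&7:(1,1,7)\quad 8:(1,1,8)\quad 28:(1,[9],7)&28=13+5\cdot3\\
&67:(1,[9],67\,[4])&67=13\cdot2^2+5\cdot3=65+2\\[3pt]
69&4:(\mathbf 9,1,\mathbf 9\cdot16)\quad 16:(1,1,4^\bullet)\\[3pt]
85&3:(1,\mathbf{25},27)\quad 7:(1,1,7)\quad 12:(1,1,3\cdot4^\bullet)\\
&27:(1,[4],3\cdot9^\bullet)\quad 28:(1,\mathbf{25},7)&27=17+5\cdot2
\end{array}
\]
\centerline{\bf Table 3}

\section{The hyperelliptic cases $D=35,39,51,55,69$}\label{hyp}

Here one of $A,B$ is constant, and we choose the common sign so that it equals $1$. Call the other one $Q$. It is a quadratic form.

At each $r\mid D$, the two roots of $Q$ leave the base in different directions. If $Q=F_s$, this follows from Lemma \ref{roots}, since $T$ has one vertex. If $Q=F_r$, the roots lie over the two mixed tips of Table 2. So $\disc Q=\pm16$ by Proposition \ref{basic}(a). In each case Table 3 has a test point with $Q=1$, which we move to $\infty$. After a translation,
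\[
Q=t^2+4\qquad\text{or}\qquad Q=t(t+4).
\]

\subsection*{Cases $D=39$ and $D=55$}

There is a second test point with $Q\in\{1,4\}$. The form $u(u+4v)$ takes these values at no point other than $\infty$. So $Q=t^2+4$, and the second point is $t=0$. The third test point then has $Q=25$, so it is $(\pm3,2)$. Replacing $t$ by $-t$ if necessary, we take it to be $(3,2)$. By Table 1 and Proposition \ref{basic}(c), $C$ is a product of two positive definite integral quadratic forms.

Let $D=39$. We have $C(\infty)=7$, $C(0)=19$ and $C(3,2)=7$. One factor is $t^2+bt+c$, with $c\in\{1,19\}$ and $b^2<4c$. Its value $9+6b+4c$ at $(3,2)$ divides $7$, which forces $c=1$ and $b=-1$. The other factor $7t^2+b't+19$ then has value $139+6b'=1$. Hence
\[
\boxed{C=(t^2-t+1)(7t^2-23t+19).}
\]

Let $D=55$. We have $C(3,2)=25\cdot27$. Since $(3,2)\equiv(1,0)\pmod2$, the value $C(\infty)$ is odd, so it is $3$. The roots of $C$ are distinct modulo $3$, so one of them is congruent to $3/2$ modulo $27$. It follows that $\nu_3(C(0))=1$, so $C(0)=3$. The factor with constant term $1$ is $t^2+bt+1$ with $|b|\leq1$, or $3t^2+bt+1$ with $|b|\leq3$. Its value at $(3,2)$ is $13+6b$ or $31+6b$. This is prime to $3$, so it divides $25$. Only $3t^2-t+1$ qualifies. The other factor $t^2+b't+3$ then has value $21+6b'=27$. Hence
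\[
\boxed{C=(t^2+t+3)(3t^2-t+1).}
\]

\subsection*{Cases $D=35$, $D=51$ and $D=69$}

By Table 1 the form $Q$ splits, so $Q=t(t+4)$. It takes the value $9$ only at $(1,2)$ and $(9,-2)$. We may still apply the symmetry $t\mapsto-4-t$.

The integers $C(0)$ and $C(-4)$ are positive by Proposition \ref{basic}(c). Their product is $\pm\Res(Q,C)$. It has no prime factor outside $D$, by Proposition \ref{basic}(a) applied to $Q$, $-C$ and $-QC$. By Lemma \ref{roots}, both integers are powers of the prime $r$ with $Q=F_r$, and the exponents are the distances from the base to the two mixed tips. Up to the symmetry, Table 2 gives
\[
(C(0),C(-4))=(7,7),\ (3,3^5),\ (3,3^7)\qquad\text{for }D=35,\ 51,\ 69.
\]
For $D=51$ and $69$, the test point with $Q=9$ lies over the path from the base to $-4$. So it is congruent to $-4$ modulo $3$, and it is $(1,2)$.

For $D=35$ and $51$, write $C=LM$ with $L=at+b$ integral, $a>0$, and $M$ an integral cubic. Note that $L(0)-L(-4)=4a$.

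\medskip
Let $D=35$. Both $L(0)$ and $L(-4)$ divide $7$, so up to the symmetry $L=2t+1$. Then $M$ has values $4,7,-1$ at $\infty,0,-4$, whence
\[
M=4t^3+20t^2+18t+7+k\,t(t+4),\qquad k\in\Z.
\]
The point $P_{43}\neq\infty$ has $Q=9$ and $C=43\,[64]$. If it is $(9,-2)$, then $L=16$ and $M=268-18k\in\{43,172\}$, which is impossible. So it is $(1,2)$, where $L=4$ and $M=172+18k\in\{43,172,688\}$. Thus $k=0$ and
\[
\boxed{C=(2t+1)(4t^3+20t^2+18t+7).}
\]

Let $D=51$. Here $a\mid7$ and $L(0)\mid3$. Only one root of $C$ is congruent to $-4$ at the prime $3$, so $L(-4)\in\{\pm1,\pm3^5\}$. This forces $L=t+3$. Then $M$ has values $7,1,-243,9$ at $\infty,0,-4,(1,2)$, and these determine it:
\[
\boxed{C=(t+3)(7t^3+11t^2-7t+1).}
\]

Let $D=69$. Write $C=c_0t^4+c_1t^3+c_2t^2+c_3t+3$, where $c_0$ is a power of $4$. The value $C(1,2)=144$ gives
\begin{equation}\label{e69}
c_0+2c_1+4c_2+8c_3=96.
\end{equation}
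So $c_0$ is even, and $-C=h^2+4f$ with $h=v^2$ or $h=v(u+v)$. In the first case $4$ divides every $c_i$. Smoothness of $y^2+hy=f$ at $v=0$ modulo $2$ then requires $c_1\equiv4\pmod8$. By \eqref{e69} we get $c_0\equiv8\pmod{16}$, which is impossible. Hence $C\equiv3t^2+2t+3\pmod4$, and \eqref{e69} modulo $8$ gives $c_0=4$.

By Table 2, $C$ has a double root modulo $3$ besides the simple roots $0$ and $-4$. It is not $\infty$, so $C\equiv t(t+1)(t-1)^2\pmod3$. We now know $C$ at four points and modulo $12$. Therefore
\[
C=4t^4-16t^3+11t^2+10t+3+12k\,t(t+4)(2t-1),\qquad k\in\Z.
\]
By Proposition \ref{basic}(c), both $C(2)=3+432k$ and $C(1,4)=1524-1632k$ are positive. Thus $k=0$ and
\[
\boxed{C=4t^4-16t^3+11t^2+10t+3.}
\]

\section{The remaining cases $D=57,65,85$}\label{rest}

\subsection*{Case $D=57$}

Choose the sign so that $A=1$. At $3$, the two roots of $C$ lie over the tip of a leg of length $1/2$ at the base. At $19$ they lie over different mixed tips. So $\disc C=\pm48$. Since $C$ represents $7$ and $48$ is not a square modulo $7$, the discriminant is $-48$. Of the two reduced primitive forms $u^2+12v^2$ and $3u^2+4v^2$, only the second represents $7$. So we may take $C=3u^2+4v^2$, with $P_7=(1,1)$ and $P_{28}=(1,-1)$.

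The only points where $C$ is a power of $4$ are $(0,1)$ and $(2,\pm1)$. Since $C(P_4)=16$ and $P_4\equiv P_{28}\pmod3$ by \eqref{far}, we have $P_4=(2,1)$. So $P_{16}$ is $(0,1)$ or $(2,-1)$.

Write $B=LM$ with $L$ linear and $L(1,1)=M(1,1)=1$. The condition $L(P_{16})=\pm1$ gives either $L=v$, or $L=2u-v$ and $P_{16}=(0,1)$. The first is impossible: $C(1,0)=3$, whereas at $3$ no root of $B$ lies in the direction of the leg. So $M$ has values $1,-1,3$ at $1,0,2$, whence
\[
M=4t^3-12t^2+10t-1+k\,t(t-1)(t-2),\qquad k\in\Z.
\]
The value at $P_{28}$ gives $27+6k=3\cdot9^i$ with $i\geq0$. Hence
\[
\pm\Res(L,M)=M(1,2)=12+3k=\tfrac32(9^i-1).
\]
This number is nonzero, and its prime factors divide $2D$. Since $C(1,2)=19$, the root of $L$ lies over a mixed tip at $19$, and no other root of $B$ lies in that direction. So $19\nmid\Res(L,M)$, and $(3^i-1)(3^i+1)$ is a power of $2$. Thus $i=1$, $k=0$, and
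\[
\boxed{B=(2t-1)(4t^3-12t^2+10t-1),\qquad C=3t^2+4.}
\]

\subsection*{Case $D=65$}

By Corollary \ref{disjoint}, the pairs $(P_7,P_8)$, $(P_8,P_{28})$ and $(P_7,P_{67})$ have determinant $\pm1$, since $de<8D$ for each. Put $P_7=\infty$ and $P_8=0$, and choose the sign so that $A(\infty)=1$. The forms $A$ and $B$ agree at both points, so
\[
A=u^2+auv+\epsilon v^2,\qquad B=A-c\,uv,\qquad \epsilon=\pm1,\quad c\neq0.
\]
They agree nowhere else. So $B=9A$ at $P_{28}$ and $P_{67}$, that is, $c\,uv=-8A=\pm8$ there.

Since $AB=A^2-c\,uvA$ is a square modulo $4$, we have $4\mid c$. Also $\Res(A,B)=\pm c^2$ and $\nu_2(\disc AB)=8$. So $c=\pm4$ and $a$ is odd. Changing the sign of $v$, we take $c=4$. Then $P_{28}=(1,\pm2)$, where $A\equiv3\pmod4$. So $A(P_{28})=-1$, $P_{28}=(1,2)$ and $a=-1-2\epsilon$. If $\epsilon=1$, then $\disc B=45$, contrary to Proposition \ref{basic}(a). Hence $\epsilon=-1$ and $a=1$.

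Next, $P_{67}=(\pm2,1)$ and $A(2)=5$, so $P_{67}=-2$. Its value $C(-2)\equiv C(0)\pmod 2$ is even. So $C$ has values $7,-8,-7,268$ at $\infty,0,(1,2),-2$, whence
\[
C=7t^4-25t^3+t^2+20t-8+k\,t(2t-1)(t+2),\qquad k\in\Z.
\]
Both $A$ and $B$ are negative at $(3,5)$ and positive at $(7,2)$. By Proposition \ref{basic}(c), $C(3,5)=-83+195k<0$ and $C(7,2)=845+1848k>0$. Thus $k=0$ and
\[
\boxed{A=t^2+t-1,\qquad B=t^2-3t-1,\qquad C=7t^4-25t^3+t^2+20t-8.}
\]

\subsection*{Case $D=85$}

Corollary \ref{disjoint} applies to $d\in\{7,28\}$ and $e\in\{3,12,27\}$. Indeed $de<8D$, except that $28\cdot27=8D+76$, and $76$ is not a square. So $\det(P_{28},P_3)=\pm5$, and the other five determinants are $\pm1$.

Put $P_7=\infty$ and choose the sign so that $A$ is monic. Then $P_3$, $P_{12}$ and $P_{27}$ are integers. Write $P_{28}=(a,b)$ with $b>0$. From $|a-bP_{12}|=|a-bP_{27}|=1$ we get $b\,|P_{12}-P_{27}|=2$.

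If $b=1$, we may translate so that $P_{28}=0$, $\{P_{12},P_{27}\}=\{\pm1\}$ and $P_3=\pm5$. Since $|A|=1$ at $0$ and $\pm1$, we get $A=t^2\pm t-1$. This contradicts $|A(P_3)|=1$.

So $b=2$, and after a change $t\mapsto\pm t+n$ we have
\[
P_{28}=(1,2),\qquad \{P_{12},P_{27}\}=\{0,1\},\qquad P_3=-2.
\]
Any monic quadratic satisfies $2A(1)+A(-2)=6+3A(0)$. As the three values are $\pm1$, we get $A=t^2+t-1$. This fixes all the signs in Table 3.

The quadratic form $C$ has values $7,27,-7$ at $\infty,-2,(1,2)$, and these determine it. The quartic $B$ has values $1,25,-25$ at the same points. Also $B(0)\in\{-1,-4\}$ and $B(1)\in\{1,4\}$. Since $B(0)\equiv B(-2)\pmod2$, we have $B(0)=-1$. Modulo $2$, the form $AB$ is a square and $A$ is irreducible, so $B$ is $A$ times the square of a linear form. That linear form can only vanish at $t=1$, so $B(1)=4$. These five values determine $B$:
\[
\boxed{A=t^2+t-1,\qquad B=t^4+3t^3+6t^2-5t-1,\qquad C=7t^2-t-3.}
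\]

\section{Results}\label{results}

We have proved the following.

\begin{theorem}\label{main}
For $D$ and $A,B,C$ as in Table 4, the function field of $X_0^D$ over $\Q$ is given by \eqref{field}. The quotients by $\omega_p$, $\omega_q$ and $\omega_D$ are $y^2=-BC$, $y^2=-AC$ and $y^2=AB$, respectively.
\end{theorem}
\[
\begin{array}{c|c|c|c}
D&A&B&C\\ \hline
35&1&t(t+4)&(2t+1)(4t^3+20t^2+18t+7)\\
39&1&t^2+4&(t^2-t+1)(7t^2-23t+19)\\
51&t(t+4)&1&(t+3)(7t^3+11t^2-7t+1)\\
55&t^2+4&1&(t^2+t+3)(3t^2-t+1)\\
57&1&(2t-1)(4t^3-12t^2+10t-1)&3t^2+4\\
65&t^2+t-1&t^2-3t-1&7t^4-25t^3+t^2+20t-8\\
69&t(t+4)&1&4t^4-16t^3+11t^2+10t+3\\
85&t^2+t-1&t^4+3t^3+6t^2-5t-1&7t^2-t-3
\end{array}
\]
\centerline{\bf Table 4}

\begin{corollary}[{Molina \cite[Table 2]{Mol}}]
Each curve of Table 5 has the equation $y^2=f(x)$ over $\Q$.
\end{corollary}

{\small
\[
\begin{array}{l|l|l}
\text{curve}&f(x)&\text{substitution}\\ \hline
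X_0^{39}&-(7x^4+79x^3+311x^2+497x+277)(x^4+9x^3+29x^2+39x+19)&\xi=-x-2\\[3pt]
X_0^{55}&-(3x^4-32x^3+130x^2-237x+163)(x^4-8x^3+34x^2-83x+81)&\xi=\frac{x-3}{x-2}\\[3pt]
X_0^{35}/\sq{\omega_5}&-x(9x+4)(4x+1)(172x^3+176x^2+60x+7)&t=\frac{x}{2x+1}\\[3pt]
X_0^{51}/\sq{\omega_{17}}&-x(7x^3+52x^2+116x+68)(x-1)(x+3)&t=-x-3\\[3pt]
X_0^{57}/\sq{\omega_3}&-(x-9)(x^3-19x^2+119x-249)(7x^2-104x+388)&t=\frac{x-8}{x-7}\\[3pt]
X_0^{65}/\sq{\omega_{13}}&-(x^2-3x+1)(7x^4-3x^3-32x^2+25x-5)&t=1-x\\[3pt]
X_0^{65}/\sq{\omega_5}&-(x^2+7x+9)(7x^4+81x^3+319x^2+508x+268)&t=-x-2\\[3pt]
X_0^{69}/\sq{\omega_{23}}&-x(x+4)(4x^4-16x^3+11x^2+10x+3)&t=x\\[3pt]
X_0^{85}/\sq{\omega_5}&-(3x^2-41x+133)(x^4-23x^3+183x^2-556x+412)&t=\frac1{x-7}\\[3pt]
X_0^{85}/\sq{\omega_{85}}&(x^2-3x+1)(x^4+x^3-15x^2+20x-8)&t=\frac1{x-1}
\end{array}
\]}
\centerline{\bf Table 5}

\begin{proof}
For $D=39$ and $55$, parametrize the conic $X/\sq{\omega_D}$ by $t=\xi-1/\xi$ and $\sqrt{t^2+4}=\xi+1/\xi$. Then $X$ is the curve $y^2=-C(\xi-1/\xi)$. For the eight quotients, take the equation of Theorem \ref{main}. In each case make the substitution shown, and absorb the denominator, which is a square, into $y$.
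\end{proof}

\end{document}
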